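# Functorial factorizations in pro-categories: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Barnea and Schlank's *A new model for pro-categories* says that a functorial factorization in a finitely complete category $\mathcal C$ induces one in $\mathrm{Pro}(\mathcal C)$. We show that this is false for general large $\mathcal C$, and that their construction is ill defined even for finite sets. We give a short proof of the whole conclusion when $\mathcal C$ is small, by indexing with finite multisets of arrows. One further construction extends the proof to all complete, cocomplete, well-powered and co-well-powered categories, including simplicial sets.

## 1. Introduction

Categories are locally small, and pro-objects are indexed by small cofiltered categories. We use sets and classes with global choice; one may equally work in a Grothendieck universe. A poset has an arrow $a\to b$ when $a\ge b$. It is *cofinite* if each element has finitely many predecessors.

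Let $\mathcal C$ have finite limits, and let $N,M$ be arbitrary classes of maps in $\mathcal C$. A *functorial $(N,M)$-factorization* consists of a functor $E$ from the arrow category of $\mathcal C$ to $\mathcal C$ and factorizations $c\to E(f)\to d$ of the maps $f:c\to d$. These must be natural in $f$, with first map in $N$ and second map in $M$.

A natural transformation $Z\to V$ of diagrams on a cofinite directed poset is a *special $M$-map* if every map
$$Z_a\longrightarrow P_a:=V_a\times_{\lim_{b<a}V_b}\lim_{b<a}Z_b \tag{$*$}$$
lies in $M$. Let $\mathrm{Sp}(M)$ and $\mathrm{Lw}(N)$ be the classes of maps in $\mathrm{Pro}(\mathcal C)$ isomorphic, respectively, to a special $M$-map and to a natural transformation with all components in $N$. Write $R$ for closure under retracts and $\perp$ for the lifting relation.

Theorem 1.3 of [BS] asserts the following whenever $\mathcal C$ has finite limits and a functorial $(N,M)$-factorization.

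> **(1)** $\mathrm{Pro}(\mathcal C)$ has a functorial $(\mathrm{Lw}(N),\mathrm{Sp}(M))$-factorization.
>
> **(2)** If also $N\perp M$, then $(\mathrm{Lw}(N),R(\mathrm{Sp}(M)))$ is a functorial weak factorization system.

It is stated there for a category equivalent to $\mathrm{Pro}(\mathcal C)$; see the Appendix.

### Previous work

The non-functorial factorizations and their lifting properties are due to Edwards–Hastings [EH] and Isaksen [I1]. They underlie the *strict model structure* on $\mathrm{Pro}(\mathcal C)$. Isaksen observed that his factorizations are not functorial [I1, Remark 4.10]. Chorny [C] gave another construction, also not functorial.

For small $\mathcal C$, the category $\mathrm{Pro}(\mathcal C)^{op}$ is locally finitely presentable, so the small object argument supplies the functoriality in (2); compare [BS2, §5]. That argument does not directly give (1) for an arbitrary class $M$. The only argument I know for the general statement is that of [BS] and its earlier version, and I know of no previous correction.

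### Results

The statement cannot be proved in its printed generality, because it is false.

**Theorem A.** *There is a complete and cocomplete category $\mathcal C$ with a functorial weak factorization system $(N,M)$ for which both (1) and (2) fail.*

The obstruction is one of size. The corrected theorem needs no additional assumption on $N$ or $M$.

**Theorem B.** *Let $\mathcal C$ have finite limits and a functorial $(N,M)$-factorization.*

* **(a)** *If $\mathcal C$ is small, then (1) and (2) hold.*
* **(b)** *If $\mathcal C$ is complete, cocomplete, well-powered and co-well-powered, then (1) and (2) hold.*
* **(c)** *For any $\mathcal C$ and any set $\mathcal S$ of its objects, the maps between pro-objects with terms in $\mathcal S$ have functorial $(\mathrm{Lw}(N),\mathrm{Sp}(M))$-factorizations in $\mathrm{Pro}(\mathcal C)$. If $N\perp M$, the pair in (2) is always a weak factorization system.*

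By (a), the original statement holds for every $\mathcal C$ if index categories are taken from a universe in which $\mathcal C$ is small. Part (b) needs no change of universe. It covers topological spaces, all locally presentable categories [AR, Chapter 1], and their opposites. In particular, the strict model structure on pro-simplicial sets has functorial factorizations. I do not characterize exactly the large categories for which (1) holds.

The approach of [BS] chooses a representative of each pro-morphism and must then show that the result is independent of the choice. That step fails (§5). We instead make the representatives themselves functorial, so no such step arises. We also need no equivalence $\mathrm{Pro}(\mathcal C^D)\simeq\mathrm{Pro}(\mathcal C)^D$.

Sections 3 and 4 prove (a) and (c), Section 5 proves Theorem A, and Section 6 proves (b). No result of [BS] is used.

## 2. Preliminaries

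For pro-objects $X,Y$ and $c\in\mathcal C$ we have, by definition,
$$\mathrm{Hom}(X,Y)=\lim_j\mathrm{Hom}(X,Y_j),\qquad \mathrm{Hom}(X,c)=\operatorname{colim}_i\mathrm{Hom}(X_i,c).$$
Filtered colimits of sets commute with finite limits. Hence finite limits and monomorphisms in $\mathcal C$ remain such in $\mathrm{Pro}(\mathcal C)$.

The formulas also show that a map is invertible if it induces a bijection on every $\mathrm{Hom}(-,c)$. Thus a cone $(X\to D_j)$ over a small cofiltered diagram gives an isomorphism $X\cong D$ provided that:

* **(R1)** every map $X\to c$ factors through some $X\to D_j$;
* **(R2)** any two maps $D_j\rightrightarrows c$ that agree on $X$ are equalized by some transition map $D_k\to D_j$.

A *strict map* from $X:I\to\mathcal C$ to $Y:J\to\mathcal C$ is a pair $(\alpha,\phi)$ consisting of a functor $\alpha:J\to I$ and a natural transformation $\phi:X\alpha\to Y$. Small cofiltered diagrams and strict maps form a category $\mathrm{Dia}(\mathcal C)$, with an evident functor $\pi:\mathrm{Dia}(\mathcal C)\to\mathrm{Pro}(\mathcal C)$.

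A *strict presentation* of a full subcategory $\mathcal P\subseteq\mathrm{Pro}(\mathcal C)$ is a functor $D:\mathcal P\to\mathrm{Dia}(\mathcal C)$ together with a natural isomorphism $X\cong\pi DX$.

## 3. The factorization

**Lemma 1.** *For any set $\mathcal S$ of objects, the full subcategory of pro-objects with terms in $\mathcal S$ has a strict presentation.*

*Proof.* Use the classical canonical diagram. Let $J_X$ be the small category of maps $X\to c$ with $c\in\mathcal S$, and let $DX$ send $X\to c$ to $c$. Any finitely many maps from $X$ to objects of $\mathcal C$ factor through a common projection $X\to X_i$. Two maps out of $X_i$ that agree on $X$ are equalized by a transition map. Hence $J_X$ is cofiltered, and (R1) and (R2) hold. For $f:X\to Y$, let $Df$ consist of the functor $y\mapsto yf$ and the identity transformation. ∎

**Proposition 2.** *Let $\mathcal C$ have finite limits and a functorial $(N,M)$-factorization. If $\mathcal P$ has a strict presentation, then the maps of $\mathcal P$ have functorial $(\mathrm{Lw}(N),\mathrm{Sp}(M))$-factorizations in $\mathrm{Pro}(\mathcal C)$.*

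*Proof.* It suffices to factor $\pi f$ for each strict map $f$, functorially for commutative squares in $\mathrm{Dia}(\mathcal C)$. We can then precompose with $D$ and use the isomorphisms $X\cong\pi DX$ at both ends.

**Step 1: multisets.** Given $X:I\to\mathcal C$, let $A(I)$ be the set of finite formal sums $\sum n_e e$ of arrows of $I$, with $n_e\in\mathbb N$. Ordered coefficientwise, it is cofinite and directed.

The arrows occurring in $a\in A(I)$, together with their endpoints, form a finite subgraph of $I$. Let $\hat X(a)$ be the limit of $X$ over this subgraph. Restriction makes $\hat X$ a diagram on $A(I)$. A cone from a pro-object to the diagram $X$ is the same as a compatible family of cones over these subgraphs. Hence $X\cong\hat X$ in $\mathrm{Pro}(\mathcal C)$.

A strict map $(\alpha,\phi):X\to Y$ induces a strict map $(\alpha_*,\hat\phi):\hat X\to\hat Y$ by
$$\alpha_*\Big(\sum n_e e\Big)=\sum n_e\,\alpha(e),\qquad \mathrm{pr}_j\circ\hat\phi_b=\phi_j\circ\mathrm{pr}_{\alpha j}.$$
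These formulas respect identities and composition, and they make $X\cong\hat X$ natural. The monotone map $\alpha_*$ preserves $\sum n_e$, so it is **strictly increasing**.

(Reindexing by finite subdiagrams is classical [SGA4, I.8.1.6]. We add multiplicities because taking images of finite subsets is not strictly increasing.)

**Step 2: a common index.** For a strict map $f=(\alpha,\phi):X\to Y$, define a natural transformation $\tilde f$ on the cofinite directed poset $A(I)\times A(J)$ by
$$\tilde f_{(a,b)}:\quad \hat X(a+\alpha_*b)\longrightarrow\hat X(\alpha_*b)\xrightarrow{\ \hat\phi_b\ }\hat Y(b).$$
The maps $(a,b)\mapsto a+\alpha_*b$ and $(a,b)\mapsto b$ are monotone surjections of directed posets, hence cofinal. So $\tilde f\cong\pi f$ as maps in $\mathrm{Pro}(\mathcal C)$.

Consider a square $f'u=vf$ of strict maps. If $\alpha',\mu,\nu$ are the index functors of $f',u,v$, then $\mu\alpha'=\alpha\nu$. The map $\theta=\mu_*\times\nu_*$ is strictly increasing, and
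$$\mu_*a+\alpha_*\nu_*b=\mu_*(a+\alpha'_*b).$$
Thus Step 1, applied to $u$ and $v$, gives commutative squares $\tilde f_{\theta(a,b)}\to\tilde f'_{(a,b)}$, natural in $(a,b)$. This assignment respects identities and composition. Under $\tilde f\cong\pi f$ and $\tilde f'\cong\pi f'$ it represents the square $(\pi u,\pi v)$.

**Step 3: Reedy factorization.** This is the construction of [EH, I1], with the comparison maps of [BS].

Let $g:U\to V$ be a natural transformation on a cofinite directed poset. We construct a factorization $U\xrightarrow{q}Z\xrightarrow{p}V$ recursively. Once it is defined below $a$, we have the object $P_a$ of $(*)$ and a canonical map $m_a:U_a\to P_a$. Factor $m_a$ as
$$U_a\xrightarrow{\ q_a\ }Z_a:=E(m_a)\xrightarrow{\ r_a\ }P_a .$$
The components of $r_a$ define $p_a$ and the transition maps out of $Z_a$. By construction, $q$ is levelwise in $N$ and $p$ is a special $M$-map.

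Let $g':U'\to V'$ be another such transformation. Suppose we are given a strictly increasing map $\theta$ and squares $(s_a,t_a):g_{\theta a}\to g'_a$, natural in $a$. We recursively construct natural maps $\chi_a:Z_{\theta a}\to Z'_a$ compatible with both factorizations.

Since $b<a$ implies $\theta b<\theta a$, the maps $t_a$ and $\chi_b$ for $b<a$ induce a map $\rho_a:P_{\theta a}\to P'_a$. It satisfies $\rho_am_{\theta a}=m'_as_a$. Put
$$\chi_a=E(s_a,\rho_a).$$
Then $\chi_aq_{\theta a}=q'_as_a$ and $r'_a\chi_a=\rho_ar_{\theta a}$. These equations are the required compatibility and naturality at $a$.

If the $\chi_b$ for $b<a$ respect identities and composition, then so does $\rho_a$, by its description in components. So does $\chi_a$, because $E$ is a functor. By induction the construction is functorial.

Applying Step 3 to $\tilde f$ finishes the proof. ∎

Lemma 1 and Proposition 2 prove the first assertion of Theorem B(c). Taking $\mathcal S=\mathrm{Ob}\,\mathcal C$ proves (1) for small $\mathcal C$.

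## 4. The lifting properties

Here $\mathcal C$ is any category with finite limits. The two lemmas are essentially Isaksen's ([I1, Lemma 4.11] and [I2, Theorem 5.5]); we include proofs.

Both use the following observation. If $h=(h_i)$ is a natural transformation of cofiltered diagrams, then every square from $h$ to an arrow of $\mathcal C$ factors through a projection $h\to h_i$. To see this, represent both sides of the square at one index, and pass to a further index at which it commutes.

**Lemma 3.** *If $N\perp M$, then $\mathrm{Lw}(N)\perp R(\mathrm{Sp}(M))$.*

*Proof.* Let $h:X\to Y$ be levelwise in $N$. By the observation, $h\perp M$. Given a square from $h$ to a special $M$-map $Z\to V$, we construct compatible lifts $Y\to Z_a$ recursively. The lifts for $b<a$ and the map $Y\to V_a$ give a map $Y\to P_a$. This yields a square from $h$ to $Z_a\to P_a$, which has a lift because the latter map is in $M$. Finally, lifting properties pass to retracts. ∎

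**Lemma 4.** *$\mathrm{Lw}(N)$ is closed under retracts.*

*Proof.* Let $g$ be a retract of a levelwise $N$-map $h$. Let $K$ be the category of squares $g\to k$, where $k$ is an arrow of $\mathcal C$. It has finite limits. Let $K_0$ be its small full subcategory on the composites $g\to h\to h_i$.

Every square $g\to k$ factors through $g\to h$, so by the observation it receives a map from an object of $K_0$. Hence $K_0$ is cofiltered. Its tautological diagram is a levelwise $N$-map $g'$, equipped with a map $g\to g'$.

For every arrow $k$ of $\mathcal C$, the map
$$\operatorname{colim}_{K_0}\mathrm{Hom}(h_i,k)\longrightarrow\mathrm{Hom}(g,k)$$
is surjective, as we just saw. It is injective because the equalizer of two squares $h_i\rightrightarrows k$ that agree on $g$ is an object of $K$, and so receives a map from an object of $K_0$. Taking $k=(c\to1)$ shows that $g\to g'$ is invertible on sources. Taking $k=\mathrm{id}_c$ shows that it is invertible on targets. ∎

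Now assume the hypotheses of Theorem B and $N\perp M$. Every map $g$ factors as $pq$ with $q\in\mathrm{Lw}(N)$ and $p\in\mathrm{Sp}(M)$: apply §3 with $\mathcal S$ the set of terms of its source and target. If $g\perp p$, then $g$ is a retract of $q$. If $q\perp g$, then $g$ is a retract of $p$. With Lemmas 3 and 4, this shows that $(\mathrm{Lw}(N),R(\mathrm{Sp}(M)))$ is a weak factorization system.

In particular (1) always implies (2). **This completes the proof of Theorem B(a) and (c).**

## 5. The counterexample

### Proof of Theorem A

Let $\mathcal D$ be the category of eventually constant ordinal-indexed systems of sets. An object $K$ consists of sets $K(\beta)$, one for each ordinal, and functorial maps $K(\beta)\to K(\gamma)$ for $\beta\le\gamma$, which are identities from some ordinal onward. Morphisms are natural transformations.

Each object and each morphism is specified by a set of data, and $\mathcal D$ is locally small. Any set of objects is constant beyond a common ordinal. So $\mathcal D$ has all small limits and colimits, computed pointwise.

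Every map $K\to L$ factors functorially as
$$K\longrightarrow K\sqcup L\longrightarrow L,$$
a coproduct inclusion followed by a split epimorphism. Coproduct inclusions lift against split epimorphisms: use the section on the complementary summand. Split epimorphisms are closed under retracts. So are coproduct inclusions, since they are the pointwise injections whose naturality squares are pullbacks. The two classes therefore form a functorial weak factorization system.

Put $\mathcal C=\mathcal D^{op}$. Let $N$ correspond to the split epimorphisms of $\mathcal D$, and $M$ to the coproduct inclusions. We work in $\mathrm{Ind}(\mathcal D)=\mathrm{Pro}(\mathcal C)^{op}$. For an ind-object $X$, write $X(\beta)=\operatorname{colim}_iX_i(\beta)$. This set is functorial in $X$ and in $\beta$.

Suppose that (1) or (2) holds. Factoring the maps $\emptyset\to X$ gives a functor $Q$ and a natural map $\varepsilon:QX\to X$ with two properties.

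* **(i)** Each map $QX(\beta)\to X(\beta)$ is surjective, because $\varepsilon$ is isomorphic to a levelwise split epimorphism.
* **(ii)** The map $\varepsilon$ lifts through every levelwise split epimorphism $W\to X$, by the dual of Lemma 3.

Let $1$ be the terminal object of $\mathcal D$. The ind-object $Q1$ has only a set of terms. So there is an ordinal $\lambda$ such that
$$Q1(\lambda)\longrightarrow Q1(\lambda+1)\quad\text{is bijective.}$$
Define objects $U$ and $X_n$, for $n\ge0$, by
$$U(\beta)=\begin{cases}\emptyset&\beta\le\lambda,\\ *&\beta>\lambda,\end{cases}\qquad X_n(\beta)=\begin{cases}\{0,\dots,n\}&\beta\le\lambda,\\ *&\beta>\lambda,\end{cases}$$
with identity transition maps within each of the two ranges. Let $X$ be the ind-object $X_0\subset X_1\subset\cdots$. Each $k\in\mathbb N$ defines a map $x_k:1\to X$. All the $x_k$ have the same composite with $\iota:U\to1$.

By (i), there is an element $w\in QU(\lambda+1)$. By the choice of $\lambda$, the element $(Q\iota)(w)$ is the image of some $z\in Q1(\lambda)$. Put
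$$z_k=(Qx_k)(z)\in QX(\lambda).$$
Naturality gives $\varepsilon(z_k)=k$. On the other hand, the image of $z_k$ in $QX(\lambda+1)$ is $Q(x_k\iota)(w)$, which does not depend on $k$.

Let $W$ be the ind-object with terms $W_n=X_0\sqcup\dots\sqcup X_n$ and the summand inclusions as transition maps. The evident map $W\to X$ is a levelwise split epimorphism. By (ii), there is a map $\ell:QX\to W$ over $X$.

The elements $\ell(z_k)$ are distinct, since their images in $X(\lambda)$ are distinct. They all lie in one fibre of $W(\lambda)\to W(\lambda+1)$. But this map is the projection
$$\coprod_{n\in\mathbb N}\{0,\dots,n\}\longrightarrow\mathbb N,$$
whose fibres are finite. This is a contradiction. ∎

**Corollary.** *A proper model category with functorial factorizations can have a strict model structure on its pro-category that admits no functorial factorizations.*

*Proof.* Give the category $\mathcal C$ above the cofibrations $N$ and the fibrations $M$, and let every map be a weak equivalence. This is a proper model structure. The strict model structure therefore exists [I1, Theorem 4.15], with cofibrations $\mathrm{Lw}(N)$ and fibrations $R(\mathrm{Sp}(M))$. Apply Theorem A. ∎

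### Where the argument of [BS] fails

Lemma 5.8 of [BS] is used to show that the map $\chi$ of Step 3, viewed in the pro-category, depends only on the square of pro-morphisms being represented. This is false already for finite sets.

Use the factorization $c\to c\times d\to d$ through the graph. Let $g$ be the constant map $\{0,1\}\to *$, indexed by $\mathbb N$. Step 3 gives $Z_n=\{0,1\}^{n+1}$, with transition maps that forget the last coordinate.

The identity of $g$ is represented both by $\theta(n)=n$ and by $\theta(n)=n+1$. The first induces the identity of $Z$. The second induces
$$\chi_n(t_0,\dots,t_{n+1})=(t_1,\dots,t_{n+1}),$$
which is the shift on $\lim Z=\{0,1\}^{\mathbb N}$. These are different pro-morphisms.

## 6. Large categories

By Proposition 2 and §4, Theorem B(b) follows from the next result.

**Proposition 5.** *If $\mathcal C$ is complete, cocomplete, well-powered and co-well-powered, then $\mathrm{Pro}(\mathcal C)$ has a strict presentation.*

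The category of all maps $X\to c$ is now too large to serve as an index category. We will bound $c$ in terms of $X$, and record in advance how to shrink $c$ after precomposing with any map $W\to X$.

We may replace $\mathcal C$ by a skeleton. Fix a well-ordering $\preceq$ of its objects in which each object has only a set of predecessors.

The subobjects of an object $c$ form a small complete lattice $\mathrm{Sub}(c)$. Every map into $c$ has an image, namely the least subobject through which it factors. The map to the image is an epimorphism, since equalizers exist. In particular, a join of subobjects is a quotient of their coproduct.

For a pro-object $W$ and a map $w:W\to c$, let $F(w)$ be the set of subobjects of $c$ through which $w$ factors. It is a *filter*: it is nonempty, upward closed, and closed under binary intersections.

**Lemma 6.** *One can assign to each pro-object $W$ a set $B(W)$ of objects, closed under finite products and subobjects, and to each map $w:W\to c$ a subobject $h(w)\in F(w)$, so that:*

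1. *the domain of $h(w)$ lies in $B(W)$;*
2. *if $w':W'\to c$ satisfies $F(w')\supseteq F(w)$, then $h(w')\subseteq h(w)$.*

*Proof.* For each filter $G$ in $\mathrm{Sub}(c)$, choose a member $e(G)\in G$ with $\preceq$-least domain. (This choice is reminiscent of the guessing strategy of [HT].) Put
$$h(w)=\bigvee_{G\supseteq F(w)}e(G).$$
Property 2 is immediate. Taking $G=F(w)$ shows that $h(w)\in F(w)$.

Represent $w$ by a map $W_i\to c$, and let $d$ be its image. Every filter $G\supseteq F(w)$ contains $d$. Hence $G$ is determined by its members contained in $d$, and the domain of $e(G)$ is $\preceq d$.

Thus $h(w)$ is a quotient of a coproduct of at most $2^{|\mathrm{Sub}(d)|}$ objects $\preceq d$, where $d$ is a quotient of a term of $W$. By co-well-poweredness, the objects of this description form a set, and this set depends only on $W$. Let $B(W)$ consist of the subobjects of their finite products. ∎

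*Proof of Proposition 5.* Let $X$ be a pro-object with projections $p_i:X\to X_i$. For $u:W\to X$, put
$$[u]=(F(p_iu))_i.$$
These families form a set $\Sigma X$, which we order by termwise inclusion. Its least element $[1_X]$ is a terminal object under our convention on posets.

Any map $x:X\to c$ has the form $tp_i$, and $s\in F(xu)$ if and only if $t^{-1}s\in F(p_iu)$. Therefore
$$[u]\ge[v]\ \Longrightarrow\ F(xu)\supseteq F(xv)\quad\text{for every }x:X\to c. \tag{$**$}$$
In particular, a map $f:X\to Y$ induces a well-defined monotone map $\Sigma f:[u]\mapsto[fu]$, and $\Sigma$ is a functor.

**The index category.** A *chart* of $X$ is a pair $(S,x)$ consisting of a functor $S:\Sigma X\to\mathcal C$ that sends all arrows to monomorphisms and a map $x:X\to S[1_X]$. We require that, for every $u:W\to X$:

* $S[u]\in B(W)$;
* $xu$ factors through $S[u]\rightarrowtail S[1_X]$, by a necessarily unique map $x_u:W\to S[u]$.

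A morphism of charts $(S,x)\to(S',x')$ is a natural transformation $\tau:S\to S'$ with $\tau_{[1_X]}x=x'$. Cancelling a monomorphism gives $\tau_{[u]}x_u=x'_u$ for all $u$.

The category $J_X$ of charts is small, because $\Sigma X$ is a set and each value $S[u]$ is confined to a set. It has finite limits, computed pointwise: each $B(W)$ is closed under finite limits, and limits preserve monomorphisms. Hence $J_X$ is cofiltered.

Define $DX:J_X\to\mathcal C$ by $DX(S,x)=S[1_X]$. The maps $x$ form a cone $X\to DX$.

**The cone is an isomorphism.** Given $y:X\to c$, put $S[u]=h(yu)$. By $(**)$ and Lemma 6, this is a well-defined functor whose transition maps are inclusions. Together with the factor $x:X\to h(y)$ of $y$, it is a chart. This proves (R1).

Suppose that $(S,x)$ is a chart and that two maps $S[1_X]\rightrightarrows c$ agree on $X$. Intersect every $S[u]$ with their equalizer. The result is a chart mapping to $(S,x)$, on which the two maps agree. This proves (R2).

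**Functoriality.** For $f:X\to Y$, define $f^*:J_Y\to J_X$ by
$$f^*(S,y)=(S\circ\Sigma f,\ y_f),$$
and by precomposition with $\Sigma f$ on morphisms. This is a chart of $X$: the two conditions for $u:W\to X$ follow from those of $(S,y)$ for $fu$.

The maps $S[f]\rightarrowtail S[1_Y]$ form a natural transformation $DX\circ f^*\to DY$. With $f^*$, it defines a strict map $Df$.

Identities are clearly preserved. For $g:Y\to Z$ and a chart $(S,z)$ of $Z$, uniqueness gives $(z_g)_f=z_{gf}$, so $f^*g^*=(gf)^*$. Also $S[gf]\to S[g]\to S[1_Z]$ is the transition map $S[gf]\to S[1_Z]$. Hence $D(gf)=Dg\circ Df$.

Finally, the composite $X\xrightarrow{y_f}S[f]\to S[1_Y]$ equals $yf$. So the isomorphism $X\cong\pi DX$ is natural. ∎

## Appendix: the model used in [BS]

The objects of $\overline{\mathrm{Pro}}(\mathcal C)$ are the diagrams on cofinite directed posets without maximal elements. Its morphisms are classes of strict maps $(\alpha,\phi)$ with $\alpha$ strictly increasing. The equivalence relation is generated by enlarging $\alpha$ and precomposing $\phi$ with the corresponding transition maps.

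The functor $\overline{\mathrm{Pro}}(\mathcal C)\to\mathrm{Pro}(\mathcal C)$ is an equivalence:

* It is essentially surjective by Step 1 of Proposition 2.
* It is full. Given a pro-morphism, choose representatives $\phi_b:X_{\alpha b}\to Y_b$ recursively. Take $\alpha b$ strictly above the finitely many $\alpha b'$ with $b'<b$, and large enough that the corresponding naturality squares commute.
* It is faithful. Given two representatives $(\alpha,\phi)$ and $(\alpha',\phi')$ of one pro-morphism, recursively choose a strictly increasing $\alpha''\ge\alpha,\alpha'$ such that $\phi_b$ and $\phi'_b$ agree on $X_{\alpha''b}$.

The classes $\mathrm{Lw}(N)$ and $\mathrm{Sp}(M)$ are closed under isomorphism, so Theorems A and B hold equally for $\overline{\mathrm{Pro}}(\mathcal C)$.
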